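\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{On Toeplitz operators in half-spaces of irrational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semibounded Toeplitz operators on the points of $\Z^d$, $d\ge2$, that lie on one side of a totally irrational hyperplane. For every nonconstant integrable symbol, the spectrum is purely absolutely continuous and has infinite multiplicity between the essential bounds of the symbol. For smooth symbols the wave operators are complete, so the boundary carries no surface states. No Diophantine condition on the slope is needed. Both results come from an explicit weighted estimate of the resolvent.
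\end{abstract}

\subjclass[2020]{Primary 47B35, 47A40; Secondary 47A10, 47B25}

\maketitle

\section{INTRODUCTION. MAIN RESULTS}

{\bf 1.1.}
Let $\varphi$ be a real function on the torus $\T^d=\R^d/2\pi\Z^d$ with Fourier coefficients $t_n$, and let $\Omega\subset\Z^d$. The Toeplitz operator with symbol $\varphi$ acts in $\ell^2(\Omega)$, at least formally, as
\[
(Tg)_n=\sum_{m\in\Omega}t_{n-m}g_m,\qquad n\in\Omega .
\]
If $\Omega=\Z^d$, it is equivalent to multiplication by $\varphi$ and can have spectrum of any type. One wants to know how a boundary changes this.

For the half-line $\Omega=\Z_+$ the picture is complete. Yafaev \cite{Ya} proved that a semibounded Toeplitz form is closable exactly when it has an integrable symbol. The self-adjoint operators that arise in this way are described by a classical theorem \cite{HW,R1}; a proof for integrable symbols is given in \cite{SY1}. Throughout the paper
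\[
\gamma_-=\operatorname{ess\,inf}\varphi,\qquad \gamma_+=\operatorname{ess\,sup}\varphi\le\infty .
\]

\begin{theorem}[Hartman--Wintner, Rosenblum]\label{Ros}
Let $d=1$ and $\Omega=\Z_+$. If $\varphi\in L^1(\T)$ is bounded below and nonconstant, then $T$ is absolutely continuous, and its spectrum is the closure of $(\gamma_-,\gamma_+)$.
\end{theorem}

The multiplicity of this spectrum was found in \cite{Is,R2}, and a scattering theory was built in \cite{SY2}.

\medskip

{\bf 1.2.}
In several dimensions the counterpart of $\Z_+$ is a half-lattice
\begin{equation}\label{Om}
\Omega=\{n\in\Z^d: n\cdot\omega\ge a\}\quad\text{or}\quad \Omega=\{n\in\Z^d: n\cdot\omega> a\},
\end{equation}
where $\omega\in\R^d$ and $a\in\R$. If $\omega$ is proportional to an integer vector, the Fourier transform along the boundary reduces the problem to Theorem~\ref{Ros}. We consider the opposite case. {\it Except in Section~4, we assume that $d\ge2$, that the coordinates of $\omega$ are linearly independent over $\mathbb Q$, and that $\varphi\in L^1(\T^d)$ is bounded below and nonconstant.} The remaining normals reduce to this case or to $d=1$; see Proposition~\ref{all}.

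Now no nonzero translation maps $\Omega$ onto itself, and the boundary layer of $\Omega$ is a quasicrystal. The compression of $T$ to such a layer can have purely singular continuous spectrum (Subsection~4.2). It is therefore conceivable that $T$ has states that travel along the boundary and produce singular spectrum. We show that this does not happen.

Let $dm$ be the normalized Lebesgue measure on $\T^d$, and put $e_n(x)=e^{in\cdot x}$. We identify $\ell^2(\Omega)$ with the closed span $\cH\subset L^2=L^2(\T^d)$ of the $e_n$, $n\in\Omega$, and write $P$ for the orthogonal projection onto $\cH$. The form
\begin{equation}\label{form}
t[u,u]=\int\varphi|u|^2\,dm
\end{equation}
is closable on the trigonometric polynomials in $\cH$. We denote by $T$ the self-adjoint operator of its closure.

\begin{theorem}\label{T1}
The operator $T$ is unitarily equivalent to multiplication by the independent variable in $L^2((\gamma_-,\gamma_+);\ell^2)$. In particular, it has neither eigenvalues nor singular continuous spectrum.
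\end{theorem}

So the two numbers $\gamma_\pm$ determine $T$ up to unitary equivalence. This is unlike the case $d=1$, where the multiplicity depends on the level sets of $\varphi$. The symbol may be unbounded or nowhere continuous. It may also be the characteristic function of any measurable set of measure strictly between $0$ and $1$.

\medskip

{\bf 1.3.}
Our second result describes the evolution $e^{-iTt}$ for large times. Let $\varphi$ be smooth, and put
\[
v=-\omega\cdot\nabla\varphi,\qquad \Sigma_\pm=\{x\in\T^d:\pm v(x)>0\}.
\]
The function $v$ is the normal component of the group velocity for the evolution $e^{-it\varphi}$ on the whole lattice.

\begin{theorem}\label{T2}
Let $\varphi\in C^\infty(\T^d)$. Then the limits
\[
W_\pm u=\lim_{t\to\pm\infty}e^{iTt}Pe^{-it\varphi}u,\qquad u\in L^2(\Sigma_\pm),
\]
exist, and the operators $W_\pm\colon L^2(\Sigma_\pm)\to\cH$ are unitary. Thus for every $\psi\in\cH$ there are $u_\pm\in L^2(\Sigma_\pm)$ such that
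\[
\lim_{t\to\pm\infty}\|e^{-iTt}\psi-e^{-it\varphi}u_\pm\|=0 .
\]
\end{theorem}

In other words, every state comes from the bulk, is reflected, and returns to the bulk as a free wave. There are no surface states in the sense of \cite{DS,JL}. Nothing is assumed about the glancing set $\{v=0\}$, which may even have positive measure.

\medskip

{\bf 1.4.}
Function theory on half-lattices goes back to Arens and Singer \cite{AS} and to Helson and Lowdenslager \cite{HL}. The algebras generated by the corresponding Toeplitz operators were studied in \cite{CD,Mu}.

The closest earlier spectral result that we know is Putnam's commutator theorem \cite{P1,P2}. It carries over to half-lattices. There it gives absolute continuity when $\varphi$ is the real part of a bounded function with spectrum in $\{n\cdot\omega\ge0\}$, for instance when $\sum|t_n|<\infty$. It does not cover general bounded symbols, and it gives neither the multiplicity nor completeness. Rosenblum's proof of Theorem~\ref{Ros} tests the resolvent on the reproducing kernels of the Hardy space. For irrational $\omega$ the only such kernel is the constant function, so that proof controls a single vector. To our knowledge, Theorems~\ref{T1} and \ref{T2} are new.

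We replace the reproducing kernels by a weighted resolvent estimate, Theorem~\ref{LAP}. It is proved in Section~2, together with Theorem~\ref{T1}. Section~3 contains the proof of Theorem~\ref{T2}. Other normals, examples and the limits of the method are discussed in Section~4.

\section{PROOF OF THEOREM~\ref{T1}}

{\bf 2.1.}
Put $\Omega_0=\{n:n\cdot\omega\ge0\}$. Let $\cA$ be the algebra of absolutely convergent Fourier series on $\T^d$, and let $\cA_+$ be the subalgebra of series with spectrum in $\Omega_0$. For bounded $b$ we write $T(b)=Pb|_{\cH}$. Since $\Omega+\Omega_0\subset\Omega$, multiplication by a function in $\cA_+$ leaves $\cH$ invariant. Hence
\begin{equation}\label{prod}
T(\bar q_1bq_2)=T(q_1)^*T(b)T(q_2),\qquad q_1,q_2\in\cA_+ .
\end{equation}
The operator
\[
\Pi k=\tfrac12\wh k(0)+\sum_{n\cdot\omega>0}\wh k(n)e_n
\]
maps $\cA$ into $\cA_+$ and is bounded in $L^2$. It satisfies $k=\Pi k+\ov{\Pi\bar k}$.

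Next we introduce the Poisson average along the flow $x\mapsto x+\tau\omega$,
\[
(\cP k)(x)=\int_\R k(x+\tau\omega)\,p(\tau)\,d\tau,\qquad p(\tau)=\frac1{\pi(1+\tau^2)} .
\]
It multiplies $\wh k(n)$ by $e^{-|n\cdot\omega|}$. It is self-adjoint in $L^2$, preserves positivity and the mean value, and commutes with $\Pi$. Both $\cP$ and the mean value are multiplicative on $\cA_+$. The operator $\cP^3$ has the kernel $3/(\pi(9+\tau^2))\le3p(\tau)$, so
\begin{equation}\label{Har}
\cP^3k\le3\cP k\qquad\text{if } k\ge0 .
\end{equation}
The set where $\cP\1_X=0$ is invariant under the flow, and the flow is ergodic. Therefore
\begin{equation}\label{erg}
\cP\1_X>0\ \text{ a.e.}\qquad\text{if } m(X)>0 .
\end{equation}

Finally, define a self-adjoint contraction $D$ in $L^2$ by $De_n=e^{a-n\cdot\omega}e_n$ for $n\in\Omega$ and $De_n=0$ for $n\notin\Omega$. It is injective on $\cH$, and its range is dense in $\cH$. For $w\in\cH$ we have
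\[
(Dw)(x)=\int_\R e^{-ia\tau}w(x+\tau\omega)p(\tau)\,d\tau .
\]
Consequently,
\begin{equation}\label{D}
D(qw)=(\cP q)\,Dw,\qquad |Dw|^2\le\cP|w|^2,\qquad q\in\cA_+,\ w\in\cH .
\end{equation}

The next two lemmas are standard in the Helson--Lowdenslager theory. We include the short proofs.

\begin{lemma}\label{dom}
The closure of the form \eqref{form} is given by the same integral on the domain $\cH\cap L^2(|\varphi|\,dm)$.
\end{lemma}

\begin{proof}
We may assume that $\varphi\ge1$. The form is closed on the stated domain, so we only need to show that polynomials are dense there.

The functions $k_N=\frac12\log\min(1,N/\varphi)$ are nonpositive and tend to $0$ in $L^2$. Put $q_N=\exp(2\Pi k_N)$. Then $|q_N|\le1$, $|q_N|^2\varphi\le N$, and $q_N\to1$ in measure. Replacing $k_N$ by its Fej\'er means, we see that $q_N$ is a bounded a.e.\ limit of functions in $\cA_+$. Hence $q_N\cH\subset\cH$.

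Let $u\in\cH\cap L^2(\varphi\,dm)$. Then $q_Nu\to u$ in $L^2(\varphi\,dm)$. If polynomials $u_j\in\cH$ tend to $u$ in $L^2$, then $q_Nu_j\to q_Nu$ in $L^2(\varphi\,dm)$. Finally, $q_Nu_j$ is a bounded element of $\cH$. Its Fej\'er means are polynomials in $\cH$, and they converge to it in $L^2(\varphi\,dm)$.
\end{proof}

\begin{lemma}\label{uniq}
If $u\in\cH$ vanishes on a set $X$ of positive measure, then $u=0$.
\end{lemma}

\begin{proof}
For a real trigonometric polynomial $k$, the function $q=\exp(2\Pi k)\in\cA_+$ satisfies $|q|=e^k$ and $|\cP q|=e^{\cP k}$. By \eqref{D}, $\|e^{\cP k}Du\|\le\|e^ku\|$. This inequality extends to all bounded real $k$ by Fej\'er approximation. Take $k=N\1_X$ and let $N\to\infty$. By \eqref{erg} we get $Du=0$.
\end{proof}

We shall also use the monotone convergence theorem for forms \cite{Si}. Let closed semibounded forms, not necessarily densely defined, increase to a limit form. Then the limit is closed, and the resolvents converge strongly. Here each resolvent is extended by zero to the orthogonal complement of the form domain.

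\medskip

{\bf 2.2.}
Let $z=\lambda+i\eps$ with $\eps>0$, and let $R(z)=(T-z)^{-1}$. We take the branch of $\log(\varphi-z)$ with imaginary part in $(-\pi,0)$ and put
\begin{equation}\label{b}
b_z=\exp\bigl(\cP\log(\varphi-z)\bigr)=|b_z|e^{-i\theta_z},\qquad \beta_z=-\Im b_z .
\end{equation}
Thus $b_z$ is a geometric mean of $\varphi-z$ along the orbits. We have $0<\theta_z<\pi$ and $\beta_z>0$. The whole paper rests on the following estimate.

\begin{theorem}\label{LAP}
For all $u\in L^2$ and all $z$ in the upper half-plane,
\begin{equation}\label{lap}
\int\beta_z\,|DR(z)Du|^2\,dm\le3\int\beta_z^{-1}|u|^2\,dm .
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\varphi$ is smooth, so that $L=\log(\varphi-z)\in\cA$. We start from the usual Wiener--Hopf factorization \cite{CSW,HL}. Put
\[
f=\exp(-\Pi L),\qquad g=\exp(-\Pi\bar L),\qquad h=f/g ,
\]
and let $f_1=\cP f$, $g_1=\cP g$, $h_1=\cP h=f_1/g_1$. All six functions are invertible in $\cA_+$. They satisfy $f\bar g=(\varphi-z)^{-1}$ and $f_1\bar g_1=b_z^{-1}$. By \eqref{prod},
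\begin{equation}\label{res}
R(z)=T(f)T(g)^*,\qquad T(b_z)^{-1}=T(f_1)T(g_1)^* .
\end{equation}
Moreover $h=|f|^2(\varphi-\bar z)$ and $h_1=|f_1|^2\,\ov{b_z}$. Hence
\begin{equation}\label{Imh}
\Im h=\eps|f|^2>0,\qquad \cP\Im h=\Im h_1=\beta_z|f_1|^2 .
\end{equation}

For $u\in L^2$ define
\begin{equation}\label{wy}
w=T(g_1)^*Pu,\qquad y=f_1w=T(b_z)^{-1}Pu .
\end{equation}
The first identity in \eqref{D} gives $T(g)^*D=DT(g_1)^*$ on $\cH$. Therefore
\begin{equation}\label{RD}
R(z)Du=f\,Dw,\qquad DR(z)Du=f_1\,D^2w .
\end{equation}
Using \eqref{Imh}, \eqref{D} and \eqref{Har}, we find that
\begin{multline*}
\int\beta_z|DR(z)Du|^2dm=\int|D^2w|^2\,\cP\Im h\,dm\le\int|w|^2\,\cP^3\Im h\,dm\\
\le3\int|w|^2\,\cP\Im h\,dm=3\int\beta_z|y|^2dm .
\end{multline*}
Since $(u,y)=\int b_z|y|^2dm$, we also have
\[
\int\beta_z|y|^2dm\le|(u,y)|\le\Bigl(\int\beta_z^{-1}|u|^2dm\Bigr)^{1/2}\Bigl(\int\beta_z|y|^2dm\Bigr)^{1/2}.
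\]
The last two displays prove \eqref{lap} for smooth symbols.

Let $\varphi$ be bounded, and approximate it by its Fej\'er means. The resolvents converge strongly. For fixed $z$, the corresponding weights stay between two positive constants and converge to $\beta_z$ in measure. So \eqref{lap} passes to the limit.

For unbounded $\varphi$ we use the symbols $\min(\varphi,j)$. The resolvents converge strongly by Lemma~\ref{dom} and the monotone convergence theorem, and the weights converge a.e. Suppose that $u$ vanishes outside a set $\{\theta_z\ge\delta\}$. On this set the approximating angles are at least $\delta$, because $-\arg(s-z)$ decreases in $s$. They are bounded away from $\pi$ because $\varphi$ is bounded below. The approximating moduli are at least $\eps$. So we may use dominated convergence on the right of \eqref{lap} and Fatou's lemma on the left. For general $u$, apply this to $u\1_{\{\theta_z\ge\delta\}}$ and use Fatou's lemma again as $\delta\to0$.
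\end{proof}

Let $T_0$ be the operator with the same symbol on $\Omega_0$. For smooth $\varphi$, formula \eqref{res} gives
\begin{equation}\label{Sz}
((T_0-z)^{-1}1,1)=\wh f(0)\,\ov{\wh g(0)}=\exp\Bigl(-\int\log(\varphi-z)\,dm\Bigr).
\end{equation}
The same two approximations extend the equality of the outer terms to all our symbols.

\medskip

{\bf 2.3.}
We now show that the weight $\beta_z$ does not degenerate as $\eps\to0$. Let $\nu_x$ be the distribution of $\varphi(x+\tau\omega)$ with respect to the probability measure $p(\tau)d\tau$. Then $\log b_z(x)=\int\log(s-z)\,d\nu_x(s)$.

Fix a compact interval $J=[c_1,c_2]\subset(\gamma_-,\gamma_+)$ and numbers $c_1'\in(\gamma_-,c_1)$ and $c_2'\in(c_2,\gamma_+)$. For $0<\eta<1/2$ put
\[
Y_\eta=\{x:\ \nu_x((-\infty,c_1'])\ge\eta,\ \ \nu_x([c_2',\infty))\ge\eta\},
\]
\[
F(\lambda,x)=\eta^{-1}\exp\int\log^+\frac1{|s-\lambda|}\,d\nu_x(s).
\]
The sets $Y_\eta$ increase as $\eta$ decreases. By \eqref{erg}, their union has full measure. The use of Jensen's inequality in the next proof follows \cite{SY1}.

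\begin{lemma}\label{wt}
If $x\in Y_\eta$, $\lambda\in J$ and $0<\eps\le1$, then
\begin{equation}\label{wt1}
|\theta_z(x)-\pi/2|\le(1-\eta)\pi/2,\qquad \beta_z(x)^{-1}\le F(\lambda,x),\qquad \beta_z(x)\ge c\,\eps^{1-2\eta}.
\end{equation}
If $1\le r<(1-2\eta)^{-1}$, then
\begin{equation}\label{wt2}
\int_JF(\lambda,x)^r\,d\lambda\le C,\qquad x\in Y_\eta .
\end{equation}
The constants $c>0$ and $C$ do not depend on $x$ or $z$.
\end{lemma}

\begin{proof}
The angle $-\arg(s-z)\in(0,\pi)$ is at least $\pi/2$ for $s\le c_1'$ and at most $\pi/2$ for $s\ge c_2'$. This gives the first inequality in \eqref{wt1}, and hence $\beta_z\ge\eta|b_z|$. The second inequality now follows from $|s-z|\ge|s-\lambda|$.

Put $I=(c_1',c_2')$ and $\rho=\nu_x(I)\le1-2\eta$. Outside $I$, the distance $|s-\lambda|$ is bounded below by a positive constant. Inside $I$ we have $|s-z|\ge\eps$. This gives the third inequality. If $\rho>0$, Jensen's inequality yields
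\[
\exp\Bigl(r\int_I\log^+\frac1{|s-\lambda|}\,d\nu_x(s)\Bigr)\le\frac1\rho\int_I\max\bigl(1,|s-\lambda|^{-r(1-2\eta)}\bigr)\,d\nu_x(s).
\]
Integration over $\lambda\in J$ proves \eqref{wt2}. The case $\rho=0$ is trivial.
\end{proof}

Let $E(\cdot)$ be the spectral measure of $T$. Let $u$ be bounded and vanish outside $Y_\eta$. By \eqref{lap}, the Schwarz inequality and \eqref{wt1},
\[
|(R(\lambda+i\eps)Du,Du)|\le\sqrt3\,F_u(\lambda),\qquad F_u(\lambda)=\int F(\lambda,x)|u(x)|^2dm(x),
\]
for $\lambda\in J$ and $0<\eps\le1$. The function $F_u$ does not depend on $\eps$, and it is integrable on $J$ by \eqref{wt2}. Stone's formula gives
\begin{equation}\label{ac}
\|E(\Delta)Du\|^2\le\int_\Delta F_u(\lambda)\,d\lambda
\end{equation}
for all Borel sets $\Delta$ in the interior of $J$. As $u$ and $\eta$ vary, the vectors $Du$ form a dense subset of $\cH$. Since $J$ is arbitrary, $T$ is absolutely continuous on $(\gamma_-,\gamma_+)$.

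By \eqref{form}, $T$ has no spectrum below $\gamma_-$ or above $\gamma_+$. If $Tu=\gamma_\pm u$, then $\int(\varphi-\gamma_\pm)|u|^2dm=0$. So $u$ vanishes on the set $\{\varphi\ne\gamma_\pm\}$, and $u=0$ by Lemma~\ref{uniq}. Thus $T$ is purely absolutely continuous.

\medskip

{\bf 2.4.}
It remains to prove that the multiplicity is infinite at almost every point of $(\gamma_-,\gamma_+)$. Suppose that it is at most $N<\infty$ on a set $\Delta$ of positive Lebesgue measure; multiplicity zero is allowed. We may assume that $\Delta$ lies in the interior of an interval $J$ as above. We evaluate in two ways the limit of $\|E(\Delta)D(e_nu)\|$ as $n$ goes to infinity along the boundary.

Denote by $E_0$ and $D_0$ the operators $E$ and $D$ for $\Omega_0$, with $a=0$. For $\lambda\in J$ and $0<\eps\le1$, the modulus of \eqref{Sz} is bounded below. Its argument is bounded away from $0$ and $\pi$, as in the proof of Lemma~\ref{wt}. Hence $E_0(\Delta)1\ne0$. By density, there are $\eta>0$ and a bounded function $u$ vanishing outside $Y_\eta$ such that $E_0(\Delta)D_0u\ne0$.

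Since $d\ge2$, the numbers $n\cdot\omega$ are dense in $\R$. Choose $n_j$ so that $n_j\cdot\omega$ decreases strictly to $a$, and put $u_j=e_{n_j}u$. Multiplication by $e_{-n_j}$ carries $T$ to the operator with the same symbol on $\Omega-n_j$. It carries $Du_j$ to a vector that tends to $D_0u$ as $j\to\infty$. The sets $\Omega-n_j$ decrease to $\Omega_0$. By Lemma~\ref{dom}, the corresponding closed forms increase to the form of $T_0$. It follows that
\[
(R(z)Du_j,Du_j)\to((T_0-z)^{-1}D_0u,D_0u),\qquad \Im z\ne0,
\]
so the spectral measures converge vaguely. By \eqref{ac}, their densities on $J$ have the common integrable majorant $F_{u_j}=F_u$. Therefore they also converge on the Borel set $\Delta$:
\begin{equation}\label{pos}
\lim_{j\to\infty}\|E(\Delta)Du_j\|=\|E_0(\Delta)D_0u\|>0 .
\end{equation}

On the other hand, there is an isometry $U\colon E(\Delta)\cH\to L^2(\Delta;\mathbb C^N)$ that turns $T$ into multiplication by $\lambda$. For a trigonometric polynomial $q$ with coefficients in $\mathbb Q+i\mathbb Q$, put $\Phi_\lambda q=(UE(\Delta)D(qu))(\lambda)$. There are only countably many such $q$. Hence for almost every $\lambda\in\Delta$ the map $\Phi_\lambda$ is linear over $\mathbb Q+i\mathbb Q$ and, by \eqref{ac}, satisfies
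\[
|\Phi_\lambda q|^2\le\int|q|^2\,d\mu_\lambda,\qquad d\mu_\lambda=F(\lambda,\cdot)|u|^2dm ,
\]
where the measure $\mu_\lambda$ is finite. So $\Phi_\lambda$ extends to a bounded operator from $L^2(\mu_\lambda)$ to $\mathbb C^N$.

By the Riemann--Lebesgue lemma, $e_{n_j}\to0$ weakly in $L^2(\mu_\lambda)$. Since $N<\infty$, this implies $\Phi_\lambda e_{n_j}\to0$. We also have $|\Phi_\lambda e_{n_j}|^2\le F_u(\lambda)$. Dominated convergence now gives $\|E(\Delta)Du_j\|\to0$, which contradicts \eqref{pos}. This completes the proof of Theorem~\ref{T1}.

\section{PROOF OF THEOREM~\ref{T2}}

{\bf 3.1.}
In this section $\varphi\in C^\infty(\T^d)$. For $s\ge1$ let $P_s$ be the orthogonal projection onto the span of the $e_n$ with $n\cdot\omega\ge a+s$.

\begin{lemma}\label{ex}
The operators $W_\pm$ exist and are isometric on $L^2(\Sigma_\pm)$. If $\chi_\pm\in C_0^\infty(\Sigma_\pm)$, then
\begin{equation}\label{enss}
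\|(W_\pm-I)\chi_\pm P_s\|\le C/s,
\end{equation}
and for every $u\in L^2$,
\begin{equation}\label{inc}
\lim_{t\to+\infty}\|P_s\chi_-e^{-it\varphi}u\|=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\Sigma_+)$, so that $v\ge c>0$ on its support, and put $k_t=e^{-it\varphi}\chi$. Suppose that $t\ge0$ and $n\cdot\omega\le ct/2$. On the support of $\chi$ we have $\omega\cdot(t\nabla\varphi+n)\le-ct/2$ and $|t\nabla\varphi+n|\ge|n|-Ct$. Hence $|t\nabla\varphi+n|\ge c'(t+|n|)$. Integration by parts gives, for every $N$,
\begin{equation}\label{nsp}
|\wh{k_t}(n)|\le C_N(1+t+|n|)^{-N},\qquad t\ge0,\quad n\cdot\omega\le ct/2 .
\end{equation}
In particular, $\|(I-P)k_t\|=O(t^{-2})$. Since
\begin{equation}\label{cook}
\frac d{dt}\,e^{iTt}Pe^{-it\varphi}=-ie^{iTt}P\varphi(I-P)e^{-it\varphi},
\end{equation}
the limit $W_+\chi$ exists and has norm $\|\chi\|$. Such functions $\chi$ are dense in $L^2(\Sigma_+)$.

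Now take $\chi=\chi_+$. By \eqref{nsp},
\[
\|(I-P)e^{-it\varphi}\chi_+P_s\|\le\sum_{n\cdot\omega\le-s}|\wh{k_t}(n)|\le C(s+t)^{-2},\qquad t\ge0 .
\]
Integrating \eqref{cook} over $t\ge0$, we obtain \eqref{enss} for the upper sign. The statements about $W_-$ follow on replacing $\varphi$ by $-\varphi$.

Finally, let $u$ be a trigonometric polynomial. Apply \eqref{nsp} to the symbol $-\varphi$ and the function $\ov{\chi_-u}$. This shows that the Fourier coefficients of $e^{-it\varphi}\chi_-u$ obey the same bound for $n\cdot\omega\ge-ct/2$. Hence \eqref{inc} holds for polynomials, and by density for all $u$.
\end{proof}

\medskip

{\bf 3.2.}
Completeness can fail in two ways. A state may remain near the boundary, or its normal velocity may tend to zero. We exclude both possibilities with the help of the formulas of Section~2.

For a bounded operator $K$ and $\psi\in\cH$, put
\begin{align*}
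M(K,\psi)&=\limsup_{\eps\to0}\,2\eps\int_0^\infty e^{-2\eps t}\|Ke^{-iTt}\psi\|^2dt\\
&=\limsup_{\eps\to0}\,\frac\eps\pi\int_\R\|KR(\lambda+i\eps)\psi\|^2d\lambda .
\end{align*}
The two expressions agree by Plancherel's theorem. The quantity $M^{1/2}$ is a seminorm in each argument and does not exceed $\|K\|\|\psi\|$. Let $M_J$ denote the second expression with $\R$ replaced by a compact interval $J\subset(\gamma_-,\gamma_+)$. By Theorem~\ref{T1},
\[
M(K,\psi)\le M_J(K,\psi)+\|K\|^2\|E(\R\setminus J)\psi\|^2 ,
\]
and the last term can be made arbitrarily small by enlarging $J$. This yields the following reduction.

\smallskip
\noindent(R) {\it Let $\|K_\delta\|\le1$. Suppose that $M_J(K_\delta,Du)\to0$ as $\delta\to0$ for every $J$ and every trigonometric polynomial $u$. Then $M(K_\delta,\psi)\to0$ for every $\psi\in\cH$.}
\smallskip

Every orbit of the flow is dense. So if $k\ge0$ is continuous and not identically zero, then $\cP k$ is continuous and strictly positive. As $\varphi$ is continuous, it follows that for each $J$ there is an $\eta$ with $Y_\eta=\T^d$. From now on we choose $\eta$ in this way. Then Lemma~\ref{wt} holds for all $x$.

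\begin{lemma}\label{esc}
Put $V=(I-P)\varphi P$. For every $\psi\in\cH$ and $s\ge1$,
\[
M(P-P_s,\psi)=0,\qquad M(V,\psi)=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{lap} and \eqref{wt1},
\[
\eps\|DR(\lambda+i\eps)Du\|^2\le C\eps^{2\eta}F_u(\lambda),\qquad\lambda\in J .
\]
Thus $M_J(D,Du)=0$, and $M(D,\psi)=0$ by (R). Since $\|(P-P_s)\psi\|\le e^s\|D\psi\|$, the first assertion follows. The second follows from the first, because
\[
\|VP_s\|\le\sum_{n\cdot\omega\le-s}|t_n|\to0\qquad\text{as } s\to\infty .\qedhere
\]
\end{proof}

\medskip

{\bf 3.3.}
We turn to the glancing set. For a compact set $B\subset\T^d$ put
\[
B^*=\{x:\ x+\tau\omega\in B\ \text{ for some }\tau\in[0,1]\}.
\]
Below, $\|\cdot\|_r$ is the norm in $L^r(\T^d)$.

\begin{lemma}\label{small}
Fix $J$ and a trigonometric polynomial $u$. There are $r\in(1,(1-\eta)^{-1})$, $\kappa>0$ and $C$ such that
\[
\eps\int_B|R(z)Du|^2dm\le C\,\|F(\lambda,\cdot)\|_r\;m(B^*)^\kappa
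\]
for all compact $B$, all $\lambda\in J$ and all $0<\eps\le1$.
\end{lemma}

\begin{proof}
We use the notation from the proof of Theorem~\ref{LAP}, and write $b$, $\beta$, $\theta$ for $b_z$, $\beta_z$, $\theta_z$. The first task is to gain integrability for $y$ and $h_1$.

The projection for $\Omega_0$ is bounded in $L^4(\T^d)$ by the M.~Riesz theorem for ordered groups \cite[Theorem~8.7.2]{Ru}. On any given polynomial, $P$ acts as the projection for a translate of $\Omega_0$. So $P$ is bounded in $L^4$ as well. By interpolation, its norm in $L^{2r}$ tends to $1$ as $r\downarrow1$. Fix $r>1$ such that $r(1-\eta)<1$ and this norm is less than $(1-\eta^2)^{-1/2}$.

By \eqref{wt1}, $\sin\theta\ge\eta$, and therefore $|1-i\eta e^{-i\theta}|^2\le1-\eta^2$. As in Meyers' argument \cite{Me}, the Neumann series
\[
T(e^{-i\theta})^{-1}=i\eta\sum_{j\ge0}T(1-i\eta e^{-i\theta})^j
\]
converges in the operator norm of $\cH\cap L^{2r}$, uniformly in $z$. Put $k=\exp(\Pi\log|b|)$, so that $|k|^2=|b|$. By \eqref{prod} and \eqref{wy}, $ky=T(e^{-i\theta})^{-1}P(u/\bar k)$. Hence
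\begin{equation}\label{yp}
\bigl\|\beta|y|^2\bigr\|_r\le\|ky\|_{2r}^2\le C\bigl\||b|^{-1}\bigr\|_r\le C\|F(\lambda,\cdot)\|_r .
\end{equation}

Next, $h_1=\exp(2i\Pi\theta)$. The two functions $\exp(\pm2ir\Pi(\theta-\pi/2))$ belong to $\cA_+$ and have moduli $|h_1|^{\pm r}$. Their mean values are unimodular. Their arguments do not exceed $r(1-\eta)\pi/2<\pi/2$ in absolute value. Integrating their real parts, we obtain
\begin{equation}\label{hp}
\|h_1\|_r+\|1/h_1\|_r\le C .
\end{equation}
Also $\Im h_1\ge\eta|h_1|$, so that $\int(\Im h_1)^{-1}dm\le C$.

Now put $\sigma=\cP(\1_B\Im h)/\Im h_1$. By \eqref{Imh}, $0\le\sigma\le1$. It follows from \eqref{RD}, \eqref{Imh}, \eqref{D} and H\"older's inequality that
\begin{multline}\label{B1}
\eps\int_B|R(z)Du|^2dm=\int_B|Dw|^2\Im h\,dm\le\int|w|^2\,\cP(\1_B\Im h)\,dm\\
=\int\beta|y|^2\sigma\,dm\le\bigl\|\beta|y|^2\bigr\|_r\Bigl(\int\sigma\,dm\Bigr)^{1-1/r}.
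\end{multline}
By the Schwarz inequality,
\[
\Bigl(\int\sigma\,dm\Bigr)^2\le\Bigl(\int\sigma^{1/2}dm\Bigr)^2\le C\int\sigma\Im h_1\,dm=C\int_B\Im h\,dm .
\]
The measure $m$ is invariant under the flow, and $p(\tau)\ge1/(2\pi)$ on $[0,1]$. Together with \eqref{hp}, this gives
\begin{multline*}
\int_B\Im h\,dm=\int_{B^*}\int_0^1(\1_B\Im h)(x+\tau\omega)\,d\tau\,dm(x)\\
\le2\pi\int_{B^*}\Im h_1\,dm\le C\,m(B^*)^{1-1/r}.
\end{multline*}
Substituting these bounds and \eqref{yp} into \eqref{B1}, we get the lemma with $\kappa=(1-1/r)^2/2$.
\end{proof}

\begin{lemma}\label{gl}
Let $G_\delta=\{x:|v(x)|\le\delta\}$. Then $M(\1_{G_\delta},\psi)\to0$ as $\delta\to0$, for every $\psi\in\cH$.
\end{lemma}

\begin{proof}
By (R), it suffices to estimate $M_J$ for $\psi=Du$, where $u$ is a trigonometric polynomial. Split $G_\delta$ into the set
\[
B(\lambda,\delta)=\{x\in G_\delta:|\varphi(x)-\lambda|\le\delta\}
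\]
and the rest. On the rest we have
\[
|R(z)\psi|\le\delta^{-1}|(\varphi-z)R(z)\psi|=\delta^{-1}|\psi+VR(z)\psi| .
\]
By Lemma~\ref{esc}, this part contributes nothing in the limit $\eps\to0$. Lemma~\ref{small} therefore gives
\begin{equation}\label{MJ}
M_J(\1_{G_\delta},\psi)\le C\int_J\|F(\lambda,\cdot)\|_r\;m\bigl(B(\lambda,\delta)^*\bigr)^\kappa d\lambda .
\end{equation}

As $\delta\downarrow0$, the compact sets $B(\lambda,\delta)^*$ decrease to the set of those $x$ for which $\lambda$ is a critical value of $\tau\mapsto\varphi(x+\tau\omega)$ on $[0,1]$. For each $x$, the critical values form a null set by Sard's lemma. By Fubini's theorem, $m(B(\lambda,\delta)^*)\to0$ for almost every $\lambda$. The function $\|F(\lambda,\cdot)\|_r$ is integrable on $J$ by \eqref{wt2}. So the right-hand side of \eqref{MJ} tends to zero.
\end{proof}

\medskip

{\bf 3.4.}
We conclude with the incoming--outgoing decomposition of Enss \cite{En}. Suppose that $\psi\in\cH$ is orthogonal to $\Ran W_+$, and put $\psi_t=e^{-iTt}\psi$. Since $e^{-iTt}W_\pm=W_\pm e^{-it\varphi}$, all the vectors $\psi_t$ are orthogonal to $\Ran W_+$. Fix $\delta>0$, and choose $\chi_\pm\in C_0^\infty(\Sigma_\pm)$ such that $0\le\chi_\pm\le1$ and $\chi_++\chi_-=1$ outside $G_\delta$. Then
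\begin{multline}\label{split}
\|\psi\|^2\le\|\1_{G_\delta}\psi_t\|^2+\|\psi\|\,\|(P-P_s)\psi_t\|\\
+|(\chi_+P_s\psi_t,\psi_t)|+|(\chi_-P_s\psi_t,\psi_t)| .
\end{multline}
By \eqref{enss}, uniformly in $t$,
\begin{align*}
(\chi_+P_s\psi_t,\psi_t)&=(W_+\chi_+P_s\psi_t,\psi_t)+O(1/s)=O(1/s),\\
(\chi_-P_s\psi_t,\psi_t)&=(\psi_t,P_s\chi_-e^{-it\varphi}W_-^*\psi)+O(1/s).
\end{align*}
The last scalar product tends to zero as $t\to+\infty$, by \eqref{inc}.

Integrate \eqref{split} against $2\eps e^{-2\eps t}dt$ over $t\ge0$. Let $\eps\to0$, using Lemma~\ref{esc}, and then let $s\to\infty$. We obtain $\|\psi\|^2\le M(\1_{G_\delta},\psi)$. By Lemma~\ref{gl}, $\psi=0$. Thus the isometry $W_+$ is onto. Replacing $\varphi$ by $-\varphi$ gives the same for $W_-$. This completes the proof of Theorem~\ref{T2}.

\section{DISCUSSION}

{\bf 4.1.}
Theorem~\ref{T1} determines the singular spectrum for every half-lattice \eqref{Om}. Let $\omega\ne0$ be arbitrary, and let $\varphi\in L^1(\T^d)$ be bounded below. Define $T$ by the form \eqref{form} on $\cH\cap L^2(|\varphi|\,dm)$.

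The lattice $\{n:n\cdot\omega=0\}$ is a direct summand of $\Z^d$. So after a change of basis in $\Z^d$ we have $\omega=(\omega',0)$, where the coordinates of $\omega'\in\R^{d'}$ are rationally independent. Accordingly $x=(x',x'')$ and $\Omega=\Omega'\times\Z^{d-d'}$. Let $X$ be the set of those $x''$ for which $\varphi(\cdot,x'')$ is a.e.\ equal to a constant $\varphi_0(x'')$.

\begin{proposition}\label{all}
The operator $T$ is the orthogonal sum of an absolutely continuous operator and the operator of multiplication by $\varphi_0$ in $L^2(X;\ell^2(\Omega'))$.
\end{proposition}

\begin{proof}
The operator $T$ is the direct integral over $x''$ of the operators on $\Omega'$ with symbols $\varphi(\cdot,x'')$. For $x''\in X$ the fibre is scalar. For almost every other $x''$ it is absolutely continuous, by Theorem~\ref{Ros} if $d'=1$ and by Theorem~\ref{T1} if $d'\ge2$. A direct integral of absolutely continuous operators is absolutely continuous.
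\end{proof}

Subsections~2.1--2.3 apply also when $d=1$, where they give another proof of absolute continuity in Theorem~\ref{Ros}. Moreover, Section~2 uses only the fact that $\Z^d$ is embedded in $\R$ as a countable dense subgroup. With Bochner--Fej\'er means in place of Fej\'er means, and trigonometric polynomials in place of smooth symbols, it proves Theorem~\ref{T1} for any such subgroup. An example is the multiplicative group of positive rationals with its usual order.

\medskip

{\bf 4.2.}
It matters that $\Omega$ has only one boundary. Let $d=2$, $\omega_1,\omega_2>0$, and $\varphi=2c_1\cos x_1+2c_2\cos x_2$ with distinct $c_1,c_2>0$. Each point of the strip $0\le n\cdot\omega<\omega_1+\omega_2$ has exactly two neighbours in that strip. The compression of $T$ to the strip is therefore a Jacobi matrix whose off-diagonal entries $c_1,c_2$ form a Sturmian sequence. If $\omega_1/\omega_2$ is the golden mean, this is the off-diagonal Fibonacci Hamiltonian, whose spectrum is purely singular continuous \cite{DG}. On the half-lattice, Theorems~\ref{T1} and \ref{T2} show that no singular spectrum and no surface states remain.

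It also matters that the symbol is scalar. For $n\cdot\omega>0$, the matrix symbol $\left(\begin{smallmatrix}0&e_n\\ e_{-n}&0\end{smallmatrix}\right)$ gives an operator whose square is a projection.

Some matrix models do reduce to the scalar case. Describe the honeycomb lattice by vertices $A_n,B_n$, $n\in\Z^2$, where $B_n$ is joined to $A_n$, $A_{n+(1,0)}$ and $A_{n+(0,1)}$. Let $\omega_1,\omega_2>0$ have irrational ratio, and keep the vertices with $n\in\Omega$. The adjacency operator of the resulting graph is
\[
\begin{pmatrix}0&T(q)\\T(q)^*&0\end{pmatrix},\qquad q=1+e^{ix_1}+e^{ix_2}\in\cA_+ .
\]
By \eqref{prod}, $T(q)^*T(q)=T(|q|^2)$. So by Theorem~\ref{T1} and polar decomposition, this operator has absolutely continuous spectrum of infinite multiplicity on $[-3,3]$ in the orthogonal complement of its kernel. Rational edges of the honeycomb lattice, with a different termination, are studied in \cite{FFW}.

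\medskip

{\bf 4.3.}
Two questions are left open. First, we prove completeness only for smooth symbols. Some regularity is needed, since already for $d=1$ the jumps of a symbol create additional scattering channels \cite{SY2}. We do not describe such channels for irrational half-lattices. Second, we do not treat non-archimedean orders, such as the lexicographic order on $\Z^2$. In that case the flow is not ergodic, and \eqref{erg} fails.

\end{document}
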